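\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Periodic flow in a vessel with elastic walls:\\ a short energy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Kozlov, Nazarov and Zavorokhin showed that a time-periodic Stokes flow of power growth in an infinite cylinder with an elastic wall is a steady Poiseuille flow. We derive this theorem from a weighted energy identity and a compactness argument on a unit piece of the vessel. The proof allows any subexponential growth, and it shows that the wall displacement is quadratic in the axial variable for arbitrary elastic moduli. A wall of variable thickness is covered when its equation is written in divergence form. An example shows that the theorem can fail otherwise.

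\section{Introduction}

The heart delivers blood in pulses, and the compliance of the arteries helps to even them out. Kozlov, Nazarov and Zavorokhin \cite{KNZ} gave this effect a precise form for the Stokes system in an infinite straight cylinder. A rigid pipe carries pulsating flows of every period, see also \cite{BdV}. If the wall is elastic, a periodic flow of at most power growth along the axis cannot pulsate and has to be the Poiseuille flow. The wall is described by the two-dimensional model of \cite{KN1,KN2}, which includes the reaction of the surrounding tissue. The study of oscillating flow in elastic tubes goes back at least to Womersley \cite{W}.

The proof in \cite{KNZ}, the only one known to us, is spectral. A Fourier transform along the axis leads to two operator pencils. Fredholm theory and resolvent estimates for these pencils give solvability in weighted spaces. A growing solution is then cut into two parts, their divergence is corrected, and the parts are compared by the residue theorem.

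We work directly with the given solution and need none of these steps. For a non-zero frequency, the energy identity with the weight $e^{-\delta|z|}$ shows that on some unit piece of the vessel the viscous dissipation is $O(\delta)$ relative to the size of the solution. Letting $\delta\to0$, we obtain a non-zero solution on one piece which dissipates nothing. Such a solution is a rigid motion, and the inertia of the wall excludes it.

The ingredients have the following origin. From \cite{KNZ} we keep the Fourier expansion in time and the observation that the tangential wall equations rule out rigid motions, which is used there to find the kernel of a pencil. Energy estimates for solutions with zero flux or zero resultants belong to the theory of Saint-Venant's principle: see \cite{T} for elasticity and \cite{LS}, \cite[Sect.~2.1]{HLZ} for pipe flow. Our Sect.~\ref{SD} is this classical argument with a frequency added. Producing almost-solutions from a slowly growing solution is the idea of Shnol's theorem, see \cite{BLS}. Differentiation along the axis as a way to remove the resultants is familiar from Saint-Venant's problem \cite{I}.

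\section{Problem statement}
\subsection{Preliminaries}

Let $\Omega\subset\R^2$ be a bounded simply connected domain with $C^{1,1}$ boundary $\gamma$. Put $\Cy=\Omega\times\R$ and $\Gamma=\gamma\times\R$, and write $x=(y,z)$. We denote by $s$ the arc length on $\gamma$, by $\tau$ the unit tangent, by $n$ the outward unit normal and by $e_z$ the axial unit vector. The components of a vector $u$ in the frame $n,\tau,e_z$ are $u_n,u_s,u_z$. The tangential strain of a field $u$ on $\Gamma$ is
$$
Du=\Big(\kappa u_n+\partial_su_s,\ \partial_zu_z,\ \tfrac1{\sqrt2}(\partial_zu_s+\partial_su_z)\Big),
$$
where the curvature $\kappa$ is signed so that $\partial_s\tau=-\kappa n$. The first entry is then $\tau\cdot\partial_su$, and $D$ annihilates the constant vectors of $\R^3$. For a scalar function $\chi(z)$,
$$
D(\chi u)=\chi Du+\chi'D_0u,\qquad D_0u=\big(0,\ u_z,\ \tfrac1{\sqrt2}u_s\big).
$$

The velocity $v$, the pressure $p$ and the wall displacement $u$ satisfy
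\begin{gather}
\partial_tv-\nu\Delta v+\nabla p=0,\quad \dv v=0\quad\mbox{in }\Cy\times\R,\label{stokes}\\
Lu+\rho\,\partial_t^2u+ku_nn+\sigma\mathcal F=0,\quad v=\partial_tu\quad\mbox{on }\Gamma\times\R.\label{wall}
\end{gather}
Here $\nu>0$, $\mathcal F=-pn+2\nu\eps(v)n$ is the hydrodynamic force, $\eps(v)$ is the symmetric part of $\nabla v$, and
\begin{equation}\label{L}
Lu=\sigma D^*(\sigma^{-1}QDu),
\end{equation}
with $D^*$ the formal adjoint of $D$. The functions $\rho(s)$, $k(s)$, $\sigma(s)$ and the real symmetric $3\times3$ matrix $Q(s)$ are measurable, bounded and uniformly positive.

The coefficient $\sigma$ is the density of the fluid divided by the thickness of the wall. For constant $\sigma$ we have $L=D^*QD$, and \eqref{stokes}, \eqref{wall} is exactly the problem of \cite{KNZ}. That paper writes $D^*QD$ also when $\sigma$ depends on $s$, but the weak formulation used in its proof \cite[Sect.~4.4]{KNZ} contains no $\sigma$ and corresponds to the constant case. The distinction matters: with $D^*QD$ and variable $\sigma$ the theorem is false, as we show in the Appendix. With \eqref{L} it holds for every $\sigma$.

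Solutions are understood in the weak sense. Let $Z$ be the space of fields $\varphi\in H^1(\Cy)^3$ which vanish for large $|z|$ and have $\varphi_s,\varphi_z\in H^1(\Gamma)$. Set
$$
a(u,\varphi)=\int_\Gamma\sigma^{-1}\big(QDu\cdot D\bar\varphi+ku_n\bar\varphi_n\big),\qquad
b(u,\varphi)=\int_\Gamma\sigma^{-1}\rho\,u\cdot\bar\varphi .
$$
We require, in the sense of distributions, that $\dv v=0$, that $v=\partial_tu$ on $\Gamma$, and that for all $\varphi\in Z$
$$
\frac d{dt}\int_\Cy v\cdot\bar\varphi+\int_\Cy\big(2\nu\eps(v):\eps(\bar\varphi)-p\dv\bar\varphi\big)+\frac{d^2}{dt^2}b(u,\varphi)+a(u,\varphi)=0 .
$$

For comparison we begin with the rigid wall \cite[Theorem 2.1]{KNZ}.

\begin{Theorem}\label{T1}
Let $\gamma$ be merely Lipschitz. There is $\delta>0$, depending only on $\Omega$ and $\nu$, such that every $\Lambda$-periodic solution of \eqref{stokes} with $v=0$ on $\Gamma$ and
$$
\int_0^\Lambda\!\!\int_\Cy e^{-\delta|z|}\big(|\nabla v|^2+|p|^2\big)\,dx\,dt<\infty
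$$
has the form $v=v_z(y,t)e_z$, $p=p_0(t)z+p_1(t)$, where $\partial_tv_z-\nu\Delta_yv_z+p_0=0$.
\end{Theorem}

The main theorem concerns the elastic wall.

\begin{Theorem}\label{T2}
Let $(v,p,u)$ be a $\Lambda$-periodic solution of \eqref{stokes}, \eqref{wall} such that, for every $\delta>0$, the quantity
\begin{align*}
N_\delta(v,p,u)={}&\int_\Cy e^{-\delta|z|}\big(|v|^2+|\nabla v|^2+|p|^2\big)\\
&+\int_\Gamma e^{-\delta|z|}\big(|u|^2+|\nabla_{sz}u_s|^2+|\nabla_{sz}u_z|^2\big)
\end{align*}
is integrable over $0<t<\Lambda$. Then $v$, $p$ and $u$ are independent of $t$, and
\begin{equation}\label{pois}
v=p_0v_*(y)e_z,\qquad p=p_0z+p_1,
\end{equation}
where $p_0,p_1$ are constants, $\nu\Delta_yv_*=1$ in $\Omega$ and $v_*=0$ on $\gamma$. The displacement satisfies
\begin{equation}\label{static}
Lu+ku_nn=\sigma\big(p\,n-\nu p_0\,\partial_nv_*\,e_z\big)
\end{equation}
and, with some constants $\alpha$ and $\beta$,
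\begin{equation}\label{quad}
u=(\alpha\tau+\beta e_z)z^2+u^{(1)}(s)z+u^{(2)}(s).
\end{equation}
\end{Theorem}

This is \cite[Theorem 2.2]{KNZ} under weaker hypotheses. There the growth is of power type and is also imposed on certain second derivatives, $Q$ is Lipschitz, and \eqref{quad} is stated for $Q_{21}=Q_{31}=0$. The last term of \eqref{static} corrects a misprint in that statement, in agreement with the force computed in \cite[Sect.~4.8]{KNZ}.

Sect.~\ref{SD} treats the rigid wall. Theorem~\ref{T2} is proved in Sect.~\ref{SE}, where the non-zero frequencies occupy Sect.~\ref{Snz} and the zero frequency Sect.~\ref{Sz}.

\subsection{Weights and two classical inequalities}

For $j\in\mathbb Z$ and $0<\delta\le1$ we put
$$
B_j=\Omega\times(j,j+1),\quad S_j=\gamma\times(j,j+1),\quad w=e^{-\delta|z|},\quad w_j=e^{-\delta|j|}.
$$
Then $|w'|=\delta w$, and $e^{-1}\le w/w_j\le e$ on $(j,j+1)$. The norm in $L^2(X)$ is written $\|\cdot\|_X$. Constants $C$ never depend on $j$, on $\delta$ or on the solution.

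We shall use $w$ times a solution as a test function. To justify this, replace $w$ by $\chi(z/R)w$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$, and let $R\to\infty$. The additional terms are $O(1/R)$ because the weighted norms of the solution are finite.

Two inequalities for a bounded Lipschitz domain $B$ will be needed. The first is that of Ne\v cas \cite[Ch.~I, \S2]{GR}: if $P\in L^2(B)$ has mean zero, then $\|P\|_B\le C\|\nabla P\|_{H^{-1}(B)}$. The second is Korn's inequality \cite[Ch.~I, \S2]{OSY}, in the two forms
$$
\|V\|_{H^1(B)}\le C\big(\|\eps(V)\|_B+\|V\|_B\big),\qquad
\min_r\|V-r\|_{H^1(B)}\le C\|\eps(V)\|_B .
$$
Here $r$ runs over the rigid motions, that is, the affine fields with skew-symmetric gradient.

\section{The Stokes system with the no-slip condition}\label{SD}

For $\omega\in(2\pi/\Lambda)\mathbb Z$ let $V=\Lambda^{-1}\int_0^\Lambda ve^{-i\omega t}dt$, and define $P$ from $p$ in the same way. Then
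\begin{equation}\label{res}
i\omega V-\nu\Delta V+\nabla P=0,\quad\dv V=0\quad\mbox{in }\Cy .
\end{equation}
Let $P_j$ be the mean of $P$ over $B_j$. Whatever the boundary condition, the Ne\v cas inequality gives
\begin{equation}\label{osc}
\|P-P_j\|_{B_j}\le C\big(|\omega|\,\|V\|_{B_j}+\|\nabla V\|_{B_j}\big),\qquad C=C(\Omega,\nu).
\end{equation}
Denote by $v_\omega\in H_0^1(\Omega)$ the solution of $i\omega v_\omega-\nu\Delta_yv_\omega+1=0$, so that $v_0=v_*$.

\begin{Theorem}\label{T3}
There is $\delta=\delta(\Omega,\nu)>0$ with the following property. If $\omega\in\R$ and $(V,P)$ solves \eqref{res} with $V=0$ on $\Gamma$ and $\int_\Cy w(|\nabla V|^2+|P|^2)<\infty$, then $V=p_0v_\omega e_z$ and $P=p_0z+p_1$ for some constants $p_0,p_1$.
\end{Theorem}

\subsection{Proof of Theorem \ref{T1}}

By Theorem~\ref{T3}, all Fourier coefficients of $v-v_ze_z$, $\partial_zv$, $\nabla_yp$ and $\partial_z^2p$ vanish. So $v$ and $p$ have the stated form, and the equation for $v_z$ follows from \eqref{stokes}.\qed

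\subsection{Proof of Theorem \ref{T3}}

The flux $\int_\Omega V_z\,dy$ does not depend on $z$. The solution $(v_\omega e_z,z)$ has non-zero flux, because $-\int_\Omega\bar v_\omega=i\omega\|v_\omega\|_\Omega^2+\nu\|\nabla v_\omega\|_\Omega^2$. After subtracting a multiple of it we may assume that the flux of $V$ is zero. Testing \eqref{res} with $wV$ gives
$$
\int_\Cy w\big(i\omega|V|^2+\nu|\nabla V|^2\big)=\sum_j\int_{B_j}w'\big((P-P_j)\bar V_z-\nu\,\partial_zV\cdot\bar V\big),
$$
where the zero flux has allowed us to insert $P_j$. Put $I=\int_\Cy w(|\omega||V|^2+\nu|\nabla V|^2)$. The modulus of the left-hand side is at least $I/\sqrt2$. By \eqref{osc} and the Friedrichs inequality $\|V\|_{B_j}\le C\|\nabla V\|_{B_j}$, that of the right-hand side is at most $C(\Omega,\nu)\,\delta I$. For small $\delta$ it follows that $V=0$, and then $P$ is constant.\qed

\section{Flow in a vessel with an elastic wall}\label{SE}

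The Fourier coefficients $(V,P,U)$ of a periodic solution of \eqref{stokes}, \eqref{wall} satisfy
\begin{gather}
\int_\Cy\big(i\omega V\cdot\bar\varphi+2\nu\eps(V):\eps(\bar\varphi)-P\dv\bar\varphi\big)+a(U,\varphi)-\omega^2b(U,\varphi)=0,\label{weak}\\
\dv V=0\ \mbox{ in }\Cy,\qquad V=i\omega U\ \mbox{ on }\Gamma,\label{kin}
\end{gather}
for all $\varphi\in Z$. In particular, \eqref{res} and \eqref{osc} hold.

\begin{Theorem}\label{T4}
For every real $\omega\ne0$ there is $\delta>0$ such that \eqref{weak}, \eqref{kin} has no non-zero solution with $N_\delta(V,P,U)<\infty$.
\end{Theorem}

\subsection{Proof of Theorem \ref{T2}}

By the Cauchy--Schwarz inequality in $t$, each Fourier coefficient has $N_\delta<\infty$ for all $\delta>0$. Theorem~\ref{T4} removes the coefficients with $\omega\neq0$, so the solution is independent of $t$. Hence $v=0$ on $\Gamma$, and Theorem~\ref{T3} with $\omega=0$ gives \eqref{pois}.

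Since $\gamma$ is $C^{1,1}$, we have $v_*\in H^2(\Omega)$. Integration by parts in \eqref{weak} yields
\begin{equation}\label{wstatic}
a(u,\varphi)=\int_\Gamma\big((p_0z+p_1)\bar\varphi_n-\nu p_0\,\partial_nv_*\,\bar\varphi_z\big).
\end{equation}
Every compactly supported Lipschitz field on $\Gamma$ extends to an element of $Z$. By density, \eqref{wstatic} holds for all compactly supported $\varphi$ with $\varphi_n\in L^2(\Gamma)$ and $\varphi_s,\varphi_z\in H^1(\Gamma)$. This is \eqref{static}. Formula \eqref{quad} is deduced from \eqref{wstatic} in Sect.~\ref{Sz}.

\subsection{Proof of Theorem \ref{T4}}\label{Snz}

In this subsection constants may depend on $\omega$, and $U=V/(i\omega)$ on $\Gamma$. Suppose that for every $\delta>0$ there is a non-zero solution with $N_\delta<\infty$. For this solution put
$$
A_j=\|V\|^2_{H^1(B_j)},\qquad E_j=\|DV\|_{S_j}^2,\qquad G_j=\|\eps(V)\|^2_{B_j}.
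$$
The trace inequality gives $\|V\|_{S_j}^2\le CA_j$.

\medskip\noindent{\it Step 1: the pressure.}
Fix $\chi\in C_0^\infty(0,1)$ with $\int\chi=1$ and take $\varphi=\chi(z-j)(y_1,y_2,0)$ in \eqref{weak}. This field belongs to $Z$ because $\tau$ is Lipschitz, and $\dv\varphi=2\chi(z-j)$. We get
$$
\Big|\int_{B_j}\chi(z-j)P\Big|^2\le C(A_j+E_j).
$$
The integral equals $|\Omega|P_j+\int_{B_j}\chi(z-j)(P-P_j)$, so \eqref{osc} gives
\begin{equation}\label{press}
\|P\|_{B_j}^2\le C(A_j+E_j).
\end{equation}
In particular, $V\ne0$ for a non-zero solution.

\medskip\noindent{\it Step 2: a piece with small dissipation.}
Take $\varphi=wV$ in \eqref{weak} and move the terms containing $w'$ to the right:
\begin{align*}
&2\nu\int_\Cy w|\eps(V)|^2+i\omega\int_\Cy w|V|^2
+\frac1{i\omega}\int_\Gamma\frac w\sigma\big(QDV\cdot D\bar V+k|V_n|^2-\rho\omega^2|V|^2\big)\\
&\qquad=\int_\Cy w'\big(P\bar V_z-2\nu\,\eps(V)e_z\cdot\bar V\big)-\frac1{i\omega}\int_\Gamma\frac{w'}\sigma\,QDV\cdot D_0\bar V .
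\end{align*}
By \eqref{press}, the modulus of the right-hand side is at most $C\delta\sum w_j(A_j+E_j)$. On the left, the first term is real and the others are purely imaginary. For small $\delta$ the imaginary part gives $\sum w_jE_j\le C\sum w_jA_j$. The real part then gives $\sum w_jG_j\le C\delta\sum w_jA_j$. Thus
$$
\sum_jw_j\big(E_j+\delta^{-1}G_j\big)\le C_0\sum_jw_jA_j
$$
with $C_0$ independent of $\delta$. The last sum is finite and positive, so for some $j$
\begin{equation}\label{good}
E_j+\delta^{-1}G_j<2C_0A_j .
\end{equation}

\medskip\noindent{\it Step 3: the limit $\delta\to0$.}
Translate the solution along the axis so that this $j$ becomes $0$, and normalize it by $A_0=1$. Call the result $(V^\delta,P^\delta)$. By \eqref{good} and \eqref{press},
$$
\|V^\delta\|_{H^1(B_0)}=1,\qquad\|DV^\delta\|_{S_0}+\|P^\delta\|_{B_0}\le C,\qquad\|\eps(V^\delta)\|_{B_0}^2\le C\delta .
$$
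Along a sequence $\delta\to0$, we have $V^\delta\to V^0$ weakly in $H^1(B_0)$ and strongly in $L^2(B_0)$, and $P^\delta\to P^0$ weakly in $L^2(B_0)$. The traces converge weakly in $L^2(S_0)$, so the bounded sequence $DV^\delta$ tends weakly to $DV^0$. Hence $(V^0,P^0,V^0/(i\omega))$ satisfies \eqref{weak} for all $\varphi\in C_0^\infty(\R^2\times(0,1))^3$. Moreover $\eps(V^0)=0$, and $V^0\ne0$ by the first form of Korn's inequality.

So $V^0$ is a rigid motion, and $i\omega V^0=-\nabla P^0$ in $B_0$. The matrix $\nabla V^0$ is therefore both skew-symmetric and symmetric. Thus $V^0$ is a constant vector $c\neq0$, $P^0$ is affine, and $DV^0=0$. After integration by parts in the pressure term, \eqref{weak} reduces to
$$
\rho\,\omega^2c=\big(k\,c\cdot n-i\omega\sigma P^0\big)\,n\quad\mbox{a.e. on }S_0 .
$$
Since $\rho>0$ and $n$ is continuous, $c$ is parallel to every normal of the closed curve $\gamma$. This is impossible for $c\ne0$.\qed

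\subsection{The case $\omega=0$: the form of the displacement}\label{Sz}

It remains to derive \eqref{quad} from \eqref{wstatic}. By linearity we may assume that all functions are real. Let $\mathcal R$ be the two-dimensional space of fields $c=\alpha\tau+\beta e_z$ with constant $\alpha,\beta$. They satisfy $Dc=0$ and $c_n=0$. For any field $W$ with $W_n\in L^2(S_j)$ and $W_s,W_z\in H^1(S_j)$,
\begin{equation}\label{korn}
\|\nabla_{sz}W_s\|_{S_j}+\|\nabla_{sz}W_z\|_{S_j}\le C\big(\|DW\|_{S_j}+\|W_n\|_{S_j}\big).
\end{equation}
Indeed, the right-hand side bounds the plane strain of $(W_s,W_z)$ on the rectangle $(0,|\gamma|)\times(j,j+1)$. By Korn's inequality it also bounds the distance from the gradient of this field to some constant skew-symmetric matrix. It then bounds that matrix too, because $\partial_sW_z$ has mean zero by periodicity in $s$.

Fix $\ell>0$ and form the differences
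$$
Y(s,z)=u(s,z+\ell)-u(s,z),\qquad W(s,z)=Y(s,z+\ell)-Y(s,z).
$$
By \eqref{wstatic}, $a(Y,\varphi)=p_0\ell\int_\Gamma\varphi_n$ and $a(W,\varphi)=0$. In the first identity take $\varphi=\chi(z)c$ with $\chi\in C_0^\infty(\R)$ and $c\in\mathcal R$. It shows that $\int_\gamma\sigma^{-1}QDY\cdot D_0c\,ds$ is independent of $z$. Consequently
\begin{equation}\label{result}
\int_\gamma\sigma^{-1}QDW\cdot D_0c\,ds=0\quad\mbox{for all }c\in\mathcal R\mbox{ and a.e. }z .
\end{equation}

This relation plays the role of the zero flux in Sect.~\ref{SD}. Let $c_j\in\mathcal R$ have as its components the means of $W_s$ and $W_z$ over $S_j$. From $a(W,wW)=0$, \eqref{result}, the Poincar\'e inequality and \eqref{korn} we obtain
\begin{align*}
\int_\Gamma\frac w\sigma\big(QDW\cdot DW+kW_n^2\big)&=-\sum_j\int_{S_j}\frac{w'}\sigma\,QDW\cdot D_0(W-c_j)\\
&\le C\delta\int_\Gamma w\big(|DW|^2+W_n^2\big).
\end{align*}
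For small $\delta$ this forces $DW=0$ and $W_n=0$, so $W\in\mathcal R$ by \eqref{korn}. As $\ell\to0$, the fields $\ell^{-2}W$ tend to $\partial_z^2u$ in the sense of distributions. Hence $\partial_z^2u\in\mathcal R$, which is \eqref{quad}. The proof of Theorem~\ref{T2} is complete.\qed

\section{Appendix}

The following example is not used above. It explains why a variable $\sigma$ has been placed inside the operator \eqref{L}.

\begin{Proposition}
Let $\Omega$ be the unit disc and replace $L$ in \eqref{wall} by $D^*QD$. There are $\nu>0$ and smooth positive coefficients $Q(s)$, $\rho(s)$, $k(s)$, $\sigma(s)$ for which \eqref{stokes}, \eqref{wall} has a smooth, bounded, time-periodic solution that is independent of $z$ and has a time-dependent velocity.
\end{Proposition}

\begin{proof}
Put $g=\frac12+\cos s+\frac i5\sin s$ and $\eta=(1+\frac12\cos s)^{-1}$. The function $g$ has no zeros, and direct differentiation gives
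$$
\operatorname{Im}(\bar gg')=\frac1{5\eta},\qquad-(\eta g')'=\eta^2g .
$$
Let $f$ solve $\nu\Delta_yf=if$ in $\Omega$ with $f=g$ on $\gamma$. In polar coordinates $(r,s)$, with the modified Bessel functions $I_0,I_1$ and $\mu^2=i/\nu$,
$$
f=\frac{I_0(\mu r)}{2I_0(\mu)}+\frac{I_1(\mu r)}{I_1(\mu)}\Big(\cos s+\frac i5\sin s\Big).
$$
As $\nu\to\infty$, the function $m=\operatorname{Re}(\bar g\,\partial_nf)$ tends to $(\frac12+\cos s)\cos s+\frac1{25}\sin^2s$. This limit equals $\frac32$ at $s=0$ and $-\frac1{40}$ where $\cos s=-\frac14$. Fix $\nu$ so large that $m$ changes sign, and choose a smooth $\sigma>0$ on $\gamma$ with $\int_\gamma\sigma m\,ds=0$. For a real constant $M$ define smooth $2\pi$-periodic functions
$$
q=\eta\Big(M+5\nu\int_0^s\sigma m\Big),\qquad\rho=\frac{-(qg')'+i\nu\sigma\,\partial_nf}{g}.
$$
The function $\rho$ is real, because
$$
|g|^2\operatorname{Im}\rho=-\big(q\operatorname{Im}(\bar gg')\big)'+\nu\sigma m=0 .
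$$
The differences $q-M\eta$ and $\rho-M\eta^2$ do not depend on $M$, so $q$ and $\rho$ are positive for large $M$. Take $Q=\operatorname{diag}(1,1,2q)$, $k=1$ and
$$
v=\operatorname{Re}(ie^{it}f)\,e_z,\qquad p=0,\qquad u=\operatorname{Re}(e^{it}g)\,e_z .
$$
Then \eqref{stokes} holds and $v=\partial_tu$ on $\Gamma$. The $n$- and $\tau$-components of the wall equation vanish identically. Its axial component reads $-(qg')'-\rho g+i\nu\sigma\,\partial_nf=0$, which is the definition of $\rho$.
\end{proof}

\end{document}
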